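\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\etal}{{et al.}}
\newcommand{\dist}[2]{|#1#2|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Simpler Proofs for Three Optimization Problems\\ on Collinear Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biniaz, Bose, Carmi, Maheshwari, Munro, and Smid (2018) gave fast algorithms for three problems on $n$ collinear points. We obtain the same bounds with short, self-contained proofs.
\begin{enumerate}
\item {\em Maximizing total area of disjoint disks}: This is our main result. One exchange argument and one induction show that an optimal radius is always one of four explicit numbers. A table with at most $4n$ entries then solves the problem in $\Theta(n)$ time on sorted input.
\item {\em Minimizing sum of the radii of client-server coverage}: The $O(n^2)$ bound follows from a recurrence on prefixes of the clients, without structural lemmas about optimal disks.
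\item {\em Minimizing total area of point-interval coverage}: The $O(n^2)$ bound follows by repeatedly fixing the worst violation of an evenly spaced subdivision, without dynamic programming.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{introduction-section}
In a range assignment problem, antennas are modeled by points and the regions they serve by disks. One chooses the disks, subject to a packing or covering requirement, so as to optimize a sum of powers of the radii. We consider three such problems in which the $n$ input points lie on a line.

\begin{description}
\item[Problem 1] Center a disk at each point so that no two disks overlap and the total area is maximum. Disks may touch and may have radius zero.
\item[Problem 2] Each point is a client or a server. Center disks at the servers so that all clients are covered and the sum of the radii is minimum.
\item[Problem 3] The points $p_1,\dots,p_n$ lie in an interval $I$. Cover $I$ by disks $D_1,\dots,D_n$ of minimum total area, where $D_i$ must contain $p_i$.
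\end{description}

Acharyya~\etal~\cite{Acharyya2017a,Acharyya2017b} solved Problem 1 in $O(n^2)$ time and showed that it is NP-hard in the plane. Lev-Tov and Peleg~\cite{Lev-Tov2005} solved Problem 2 in $O(n^3)$ time. Alt~\etal~\cite{Alt2006} and Mamano~\etal~\cite{Mamano2019} gave faster approximation algorithms for it, and Pedersen and Wang~\cite{Pedersen2018} gave dynamic programs for covering points by disks centered on a line, including one-dimensional variants. Biniaz~\etal~\cite{Biniaz2018} obtained the bounds $\Theta(n)$, $O(n^2)$, and $O(n^2)$ for Problems 1, 2, and 3, respectively. We know of no other proof of the linear bound.

\subsection{Our Contributions}
In Section~\ref{Problem-1-section} we give a simpler proof of the linear bound for Problem 1. We keep the plan of Acharyya~\etal, which is to list candidate disks and then select among them. We also keep the insight of Biniaz~\etal\ that radii increase along a chain of touching disks. The simplification has three parts. A single inflation step replaces the separate exchange arguments of \cite{Biniaz2018}. A two-line recurrence, verified by induction, replaces the construction and analysis of the chains. Finally, as each point has at most four candidates, no sorting of intervals and no independent-set algorithm is needed.

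Sections~\ref{Problem-2-section} and~\ref{Problem-3-section} give short proofs of the other two theorems of \cite{Biniaz2018}, using known algorithmic ideas that are credited there. No proof of a theorem below relies on an outside result. Arithmetic operations and comparisons take unit time throughout.

\section{Problem 1: Disjoint Disks with Maximum Area}
\label{Problem-1-section}
Let $p_1,\dots,p_n$, with $n\geqslant 2$, be collinear points listed from left to right.

\begin{theorem}
\label{disjoint-thm}
For $n$ collinear points given in sorted order, nonoverlapping disks of maximum total area centered at the points can be computed in $\Theta(n)$ time.
\end{theorem}

Let $D_i$ be the disk centered at $p_i$, let $r_i\geqslant 0$ be its radius, and put $d_i=\dist{p_i}{p_{i+1}}$. A choice of radii is {\em feasible} if $r_i+r_{i+1}\leqslant d_i$ for all $i<n$; these inequalities also keep nonconsecutive disks from overlapping. We maximize $\sum r_i^2$, and the maximum exists by compactness. The {\em neighbors} of $D_i$ are $D_{i-1}$ and $D_{i+1}$, when they exist. Let $f_i$ be the distance from $p_i$ to the nearest other point. We call $D_i$ {\em full} if $r_i=f_i$. The word {\em larger} always means strictly larger.

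For comparison, Biniaz~\etal~\cite{Biniaz2018} encode the gaps $d_i$ by a sequence of signs, cut this sequence into runs, and grow a chain of disks inside each run. They show that these disks suffice by a lemma on the two end disks, an exchange lemma with two cases, and a case analysis with further exchanges that follows each chain. They then order the disks as intervals and compute a maximum weight independent set. Lemma~\ref{inflate-lemma} below sharpens their exchange lemma, and the numbers $a_i$ and $b_i$ take the place of their chains.

\subsection{Four Candidates per Point}

\begin{lemma}
\label{inflate-lemma}
In an optimal solution, every disk of positive radius is full or touches a larger neighbor.
\end{lemma}

\begin{proof}
Suppose that $D_i$ has radius $r>0$, is not full, and touches no larger neighbor. Inflate $D_i$ until it first reaches a neighboring center or a neighbor of radius greater than $r$, and shrink its neighbors just enough to make room. The result is feasible, and $D_i$ now has radius $r+t$ for some $t>0$. Only neighbors of radius at most $r$ have shrunk, each by at most $t$.

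The term of $D_i$ in the objective gains $2rt+t^2$. Consider a side on which the inflation was stopped. The neighbor $D_j$ on that side either is unchanged, or had radius at most $\dist{p_i}{p_j}-r=t$. So it loses at most $t^2$. If there is a neighbor on the other side and it shrinks, say from radius $x\leqslant r$ to radius $x'<x$, then it loses $(x-x')(x+x')<2rt$. The gain exceeds the total loss, which contradicts optimality.
\end{proof}

Thus a positive radius is either $f_i$ or the room left over by a larger neighbor. We next show that this room can be read off from the input. Set $a_1=a_2=0$, and for $i=3,\dots,n$ set
\begin{equation}
\label{a-eq}
a_i=
\begin{cases}
d_{i-1}-d_{i-2} & \text{if } d_{i-2}<d_{i-1},\\
d_{i-1}-a_{i-1} & \text{otherwise.}
\end{cases}
\end{equation}
Define $b_n,b_{n-1},\dots,b_1$ by the same rule applied to the points in reverse order.

\begin{lemma}
\label{recurrence-lemma}
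Let $r_i>0$ in an optimal solution. If $D_{i-1}$ is larger than $D_i$ and touches it, then $r_i=a_i$. If $D_{i+1}$ is larger than $D_i$ and touches it, then $r_i=b_i$.
\end{lemma}

\begin{proof}
The two claims are symmetric, and we prove the first by induction on $i$. We have $r_i=d_{i-1}-r_{i-1}$ and $0<r_i<r_{i-1}$. So $D_{i-1}$ does not reach $p_i$, and its right neighbor is smaller. By Lemma~\ref{inflate-lemma}, it must reach $p_{i-2}$ or touch a larger $D_{i-2}$. In particular $i\geqslant 3$, so the claim is vacuous for $i\leqslant 2$.

If $D_{i-1}$ reaches $p_{i-2}$, then $d_{i-2}=r_{i-1}<d_{i-1}$. The first line of \eqref{a-eq} gives $a_i=d_{i-1}-r_{i-1}=r_i$.

If $D_{i-1}$ touches a larger $D_{i-2}$, then $r_{i-1}=a_{i-1}$ by induction, and
$$d_{i-2}=r_{i-2}+r_{i-1}>r_{i-1}+r_i=d_{i-1}.$$
The second line of \eqref{a-eq} gives $a_i=d_{i-1}-r_{i-1}=r_i$.
\end{proof}

\subsection{The Algorithm}

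\begin{proof}[Proof of Theorem~\ref{disjoint-thm}]
Let $R_i$ consist of the nonnegative numbers among
$$0,\quad f_i,\quad a_i,\quad b_i.$$
Two scans of the points compute all these sets. By Lemmas~\ref{inflate-lemma} and~\ref{recurrence-lemma}, every optimal solution has $r_i\in R_i$ for all $i$, so it suffices to find the best feasible choice from these sets.

For $x\in R_i$, let $T(i,x)$ be the maximum of $r_1^2+\dots+r_i^2$ over feasible choices $r_1\in R_1,\dots,r_i\in R_i$ with $r_i=x$. Then $T(1,x)=x^2$ and
$$T(i,x)=x^2+\max\{T(i-1,y): y\in R_{i-1},\ x+y\leqslant d_{i-1}\},$$
where $\max\emptyset=-\infty$. There are at most $4n$ entries, and each takes constant time. The optimal value is $\max_{x\in R_n}T(n,x)$, and tracing back the maximizers gives the radii. Writing down $n$ radii takes $\Omega(n)$ time.
\end{proof}

\section{Problem 2: Client-Server Coverage with Minimum Radii}
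\label{Problem-2-section}
We identify points with their coordinates and sort them. Let $c_1\leqslant\dots\leqslant c_m$ be the clients, and let $S\neq\emptyset$ be the set of servers.

\begin{theorem}
\label{client-thm}
For $n$ collinear clients and servers, disks centered at servers that cover all clients with minimum sum of radii can be computed in $O(n^2)$ time.
\end{theorem}

The proof in \cite{Biniaz2018} uses subproblems that are prefixes of all the points, so it must show that the servers dropped from a subproblem are not needed. We use the standard recurrence on prefixes of the clients and keep all servers available. The idea of looking for a server next to a midpoint is from \cite{Biniaz2018}; see also \cite{Lev-Tov2005,Pedersen2018} for related dynamic programs.

\begin{proof}[Proof of Theorem~\ref{client-thm}]
For $i\leqslant j$, the smallest radius with which one server can cover $c_i,\dots,c_j$ is
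$$w(i,j)=\frac{c_j-c_i}{2}+\min_{s\in S}\left|s-\frac{c_i+c_j}{2}\right|.$$
Let $T(j)$ be the minimum cost of covering $c_1,\dots,c_j$, with $T(0)=0$. We claim that
$$T(j)=\min_{1\leqslant i\leqslant j}\{T(i-1)+w(i,j)\}.$$
For each $i$, an optimal cover of $c_1,\dots,c_{i-1}$ and one more disk of radius $w(i,j)$ cover $c_1,\dots,c_j$; if a server is used twice, keep only its bigger disk. This proves ``$\leqslant$''. Conversely, in an optimal cover of $c_1,\dots,c_j$, take a disk that contains $c_j$, and let $c_i$ be the first client in it. This disk has radius at least $w(i,j)$, and the other disks cover $c_1,\dots,c_{i-1}$. This proves ``$\geqslant$''.

For fixed $j$, the midpoints $(c_i+c_j)/2$ are sorted by $i$. Merging them with $S$ gives their nearest servers, and hence $T(j)$, in $O(n)$ time. So $T(m)$ takes $O(n^2)$ time, and the stored minimizers give the disks.
\end{proof}

\section{Problem 3: Point-Interval Coverage with Minimum Area}
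\label{Problem-3-section}
Let $p_1\leqslant\dots\leqslant p_n$ lie in the interval $I=[x_0,x_n]$. A {\em coverage} is a sequence of closed disks $D_1,\dots,D_n$ whose union contains $I$, with $p_i\in D_i$ for all $i$.

\begin{theorem}
\label{interval-thm}
For $n$ points in an interval, a coverage of minimum total area can be computed in $O(n^2)$ time.
\end{theorem}

A {\em subdivision} is a choice of $x_k\in[p_k,p_{k+1}]$ for $k=1,\dots,n-1$. Its {\em pieces} are the intervals $[x_{k-1},x_k]$, for $1\leqslant k\leqslant n$, and its {\em cost} is the sum of their squared lengths. The disks having the pieces as diameters form a coverage, whose area is $\pi/4$ times the cost. By the next lemma, it suffices to find a cheapest subdivision.

\begin{lemma}
\label{subdivision-lemma}
For every coverage there is a subdivision whose cost is at most the sum of the squared diameters of the disks.
\end{lemma}

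\begin{proof}
For $1\leqslant k<n$, the closed sets $D_1\cup\dots\cup D_k$ and $D_{k+1}\cup\dots\cup D_n$ together cover $[p_k,p_{k+1}]$, and both meet it. Hence some point $x_k$ of this segment lies in both.

Now, for $1\leqslant k\leqslant n$, we have $x_k\in D_i$ and $x_{k-1}\in D_j$ for some $i\leqslant k\leqslant j$. One of these two disks contains the piece $[x_{k-1},x_k]$. Indeed, if $i<k$ then $D_i$ also contains $p_i\leqslant x_{k-1}$; if $j>k$ then $D_j$ also contains $p_j\geqslant x_k$; and otherwise $i=j$. Assign each piece to one disk that contains it. The lengths of the pieces assigned to a disk add up to at most its diameter, so their squares add up to at most its squared diameter.
\end{proof}

\subsection{A Divide-and-Conquer Algorithm}
We split at a most violated constraint, a rule that van der Klauw, Gerards, and Hurink~\cite{Klauw2017} used for resource allocation with nested constraints. In our setting it has a very short proof.

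In {\em subproblem} $(i,j)$, the values $x_i$ and $x_j$ are fixed, and we choose $x_h\in[p_h,p_{h+1}]$ for $i<h<j$ to minimize $\sum_{h=i+1}^{j}(x_h-x_{h-1})^2$. Let $y_i,\dots,y_j$ be evenly spaced from $y_i=x_i$ to $y_j=x_j$. Let $\delta$ be the largest distance from $y_h$ to $[p_h,p_{h+1}]$ over $i<h<j$, with $\delta=0$ if $j=i+1$.

\begin{lemma}
\label{split-lemma}
If $\delta=0$, then $y$ is optimal for the subproblem. If $\delta>0$ is attained at index $k$, then in some optimal solution $x_k$ is the endpoint of $[p_k,p_{k+1}]$ nearest to $y_k$.
\end{lemma}

\begin{proof}
Put $z_h=x_h-y_h$. Since $z_i=z_j=0$ and $y$ is evenly spaced,
$$\sum_{h=i+1}^{j}(x_h-x_{h-1})^2=\frac{(x_j-x_i)^2}{j-i}+\sum_{h=i+1}^{j}(z_h-z_{h-1})^2 .$$
This proves the first claim. For the second, assume by symmetry that $y_k+\delta=p_k$. Take an optimal solution and replace each $x_h$ by $\min(x_h,y_h+\delta)$. This leaves $x_i$ and $x_j$ unchanged and moves $x_k$ to $p_k$. It preserves feasibility, because $y_h+\delta\geqslant p_h$ for $i<h<j$. It replaces each $z_h$ by $\min(z_h,\delta)$, which increases no $|z_h-z_{h-1}|$. So the new solution is optimal too.
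\end{proof}

\begin{proof}[Proof of Theorem~\ref{interval-thm}]
Start with subproblem $(0,n)$. To solve $(i,j)$, compute $y$ and $\delta$ in $O(n)$ time. If $\delta=0$, return $y$. Otherwise fix $x_k$ as in Lemma~\ref{split-lemma}, and recurse on the independent subproblems $(i,k)$ and $(k,j)$. Each split fixes a new variable, so there are fewer than $2n$ calls. The result is a cheapest subdivision, which gives an optimal coverage by Lemma~\ref{subdivision-lemma}.
\end{proof}

Lemma~\ref{subdivision-lemma} also gives access to faster methods. Finding a cheapest subdivision means minimizing a sum of $n$ squares, given the total of the variables and lower and upper bounds on their prefix sums. Schoot Uiterkamp, Hurink, and Gerards~\cite{Schoot2020} solve such programs in $O(n\log n)$ time, so this bound holds for Problem 3 as well.

\section{Conclusion: An Open Problem}
The proof of Theorem~\ref{disjoint-thm} also maximizes $\sum r_i^\alpha$ for any fixed $\alpha\geqslant 2$, if powers can be evaluated in unit time. To see this, let $g(u)=u^{\alpha/2}$, which is convex. In Lemma~\ref{inflate-lemma}, only disks of radius at most $r$ shrink. So the new loss is at most $g'(r^2)$ times the old loss, while the new gain is at least $g'(r^2)$ times the old gain. Lemma~\ref{recurrence-lemma} uses optimality only through Lemma~\ref{inflate-lemma}, so the same four candidates work. For $1<\alpha<2$ this argument breaks down, and we do not know whether linear time is possible.

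\end{document}
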